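\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title[Anisotropic Gaussian isoperimetry and symmetrization]{Short Proofs for Anisotropic Gaussian Isoperimetry and Ehrhard Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Yeh on the anisotropic Gaussian measure: the isoperimetric inequality with its cases of equality, the perimeter inequality with an error term under Ehrhard symmetrization, and the description of the directions in which symmetrization never increases perimeter. The tools are Mehler's formula and the fact that half-spaces maximize the barycenter. We assume no isoperimetric inequality, even in dimension one, and use no slicing theory for sets of finite perimeter. We also show that the constant in the error term is optimal.
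\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Euclidean space, balls are the only sets of least perimeter for their volume. When volume and perimeter are weighted by the standard Gaussian density, half-spaces take over this role. Their minimality is due to Sudakov--Tsirelson \cite{ST} and Borell \cite{Bor}. It was proved again by Ehrhard \cite{Ehr} through symmetrization, by Bobkov \cite{Bob97} through a two-point inequality, and by Bakry--Ledoux \cite{BL} through the Ornstein--Uhlenbeck semigroup. Uniqueness among all measurable sets came later. Carlen--Kerce \cite{CK} extracted it from a Hessian remainder in the Bakry--Ledoux computation, and Cianchi--Fusco--Maggi--Pratelli \cite{CFMP} from an analysis of Ehrhard symmetrization. It also follows from the stability estimates in \cite{MN,Eld,BBJ}.

Yeh \cite{Yeh} studied the anisotropic problem. Let $A$ be a symmetric positive definite $n\times n$ matrix, fixed from now on, and put
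$$w(x)=\frac{\sqrt{\det A}}{(2\pi)^{n/2}}\,e^{-\ip{Ax}{x}/2},\qquad \phi(t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-y^2/2}\,dy .$$
The {\bf $A$-anisotropic Gaussian measure} of a measurable set $E$, and its {\bf $A$-anisotropic Gaussian perimeter} in a Borel set $F$, are
$$\gamma_A(E)=\int_Ew\,dx,\qquad P_{\gamma_A}(E;F)=\sqrt{2\pi}\int_{F\cap\partial^ME}w\,d\cH^{n-1}.$$
Here $\partial^ME$ is the complement of the set of points at which $E$ has density $0$ or $1$. We write $P_{\gamma_A}(E)$ when $F=\R^n$. For $\omega\in\Sph^{n-1}$ let $H(\omega,t)=\{x:\ip x\omega<t\}$. Let $d_{\min}=1/\|A^{-1/2}\|$ be the least eigenvalue of $\sqrt A$. The three theorems below are Theorems 1.1--1.3 of \cite{Yeh}.

\begin{theorem}\label{T1}
Let $n\ge1$. Every measurable set $E\subset\R^n$ satisfies
\begin{equation}\label{iso}
P_{\gamma_A}(E)\ge d_{\min}\,e^{-[\phi^{-1}(\gamma_A(E))]^2/2}.
\end{equation}
Equality holds exactly when $\gamma_A(E)\in\{0,1\}$ or $E$ agrees, up to a null set, with
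$$H\Big(\omega,\frac{\phi^{-1}(\gamma_A(E))}{d_{\min}}\Big)\quad\text{for some $\omega\in\Sph^{n-1}$ such that $\sqrt A\,\omega=d_{\min}\,\omega$.}$$
For $n=1$ these are the two half-lines given by $\omega=\pm1$.
\end{theorem}

In \cite{Yeh} the cases of equality are reduced to those for the standard Gaussian measure, which are quoted from \cite{CFMP}. We prove the whole theorem directly. The Gaussian isoperimetric profile is written as an integral along the Ornstein--Uhlenbeck flow, and the integrand is bounded pointwise by comparing two barycenters. Equality at a single point already says that $E$ is a half-space. So we need no Hessian remainder, no existence or regularity of minimizers, and no stability estimate.

The ingredients of this argument are known. The functional inequality \eqref{bobkov} is, for $A=I_n$, due to Bobkov \cite{Bob96}, who derived it from Gaussian isoperimetry. The gradient bound \eqref{R} is due to Bakry--Ledoux \cite{BL} (see also \cite{MN}, Theorem 3.4), and the use of such bounds to estimate perimeter goes back to \cite{Led,BL}. We therefore claim no novelty for the inequality part. The closest precedent for the equality part is Eldan's stochastic proof of Borell's noise stability theorem \cite{Eld}, which also compares barycenters along a heat flow. There isoperimetry is a limiting case, and it takes a quantitative estimate to carry uniqueness through the limit. Here the comparison is applied to the perimeter itself.

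Now let $u\in\Sph^{n-1}$. The {\bf Ehrhard symmetrization} $E^s_{A,u}$ replaces the part of $E$ on each line parallel to $u$ by the half-line that points in the direction $u$ and has the same $w\,\cH^1$-measure. This half-line may be empty or the whole line. The {\bf barycenter} of $E$ is $b_{\gamma_A}(E)=\int_Ex\,d\gamma_A$, and the cylinder over $B\subset u^\perp$ is $C_B=\{z+tu:z\in B,\ t\in\R\}$.

\begin{theorem}\label{T2}
Let $n\ge2$, $u\in\Sph^{n-1}$ and $P_{\gamma_A}(E)<\infty$. Then $E^s_{A,u}$ has locally finite perimeter, and for each Borel set $B\subset u^\perp$,
\begin{align*}
P_{\gamma_A}(E^s_{A,u};C_B)&\le P_{\gamma_A}(E;C_B)\\
&\quad+\sqrt{2\pi}\,\big|Au-\ip{Au}{u}u\big|\,\big\langle b_{\gamma_A}(E^s_{A,u}\cap C_B)-b_{\gamma_A}(E\cap C_B),u\big\rangle .
\end{align*}
\end{theorem}

The proof in \cite{Yeh} follows the scheme of \cite{CFMP}. It uses Vol'pert's slicing theorem, a formula for the derivative of the mass of the slices, and a regularity theory for the height of $E^s_{A,u}$. It then splits $B$ into three parts and estimates each separately. We instead shear the coordinates so that $\gamma_A$ becomes a product, and we smooth $\chi_E$ \emph{before} symmetrizing. Only smooth graphs then occur, and a single estimate suffices. This estimate is the tensorization argument for Bobkov's inequality (see \cite{Bob97,BM}), with the error split off by the triangle inequality as in the graphical estimate of \cite{Yeh}. For the isotropic relation between that inequality and the perimeter of graphs, see also \cite{GN}.

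\begin{theorem}\label{T3}
Let $n\ge2$ and $u\in\Sph^{n-1}$. The inequality $P_{\gamma_A}(E^s_{A,u})\le P_{\gamma_A}(E)$ holds for all $E$ with $P_{\gamma_A}(E)<\infty$ if and only if $u$ is an eigenvector of $A$. It holds for all $u$ and all measurable $E$ (in which case $\gamma_A$ is called {\bf Ehrhard symmetrizable}) if and only if $A$ is a positive multiple of $I_n$.
\end{theorem}

Necessity is shown in \cite{Yeh} by an asymptotic expansion on thin columns. We replace this by an exact computation for one half-space. Tilting the half-space shows that the constant $\sqrt{2\pi}$ in Theorem \ref{T2} is optimal whenever $u$ is not an eigenvector.

Section \ref{S2} sets up the perimeter and the smoothing. Beyond standard calculus and measure theory, the only result we quote is the De Giorgi--Federer theorem, which translates the above definition of perimeter into the distributional one. Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems in order.

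\section{Background and Notation}\label{S2}

\subsection{Sets of locally finite perimeter}

For $f\in BV_{\rm loc}(\R^n)$ let $\sigma_f$ be the measure $w\,|Df|$, and write $\sigma_E$ for $\sigma_{\chi_E}$. If $f\in C^1$, then $\sigma_f=|\nabla f|\,\gamma_A$.

The De Giorgi--Federer theorem says that a measurable set $E$ has locally finite perimeter, that is, $\chi_E\in BV_{\rm loc}$, if and only if $\cH^{n-1}(K\cap\partial^ME)<\infty$ for all compact $K$, and that $|D\chi_E|$ is then the restriction of $\cH^{n-1}$ to $\partial^ME$ (\cite{Fed}, Theorem 4.5.11; \cite{Mag}, Theorems 15.9 and 16.2). Hence $P_{\gamma_A}(E)<\infty$ implies $\chi_E\in BV_{\rm loc}$, and
$$P_{\gamma_A}(E;F)=\sqrt{2\pi}\,\sigma_E(F)\qquad\text{whenever }\chi_E\in BV_{\rm loc}.$$

For open $U$, the total variation of $w\,Df$ is given by duality:
$$\sigma_f(U)=\sup\Big\{\int f\dv(w\xi)\,dx:\ \xi\in C^1_c(U;\R^n),\ |\xi|\le1\Big\}.$$
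Since $w$ is smooth and positive, any $f\in L^1_{\rm loc}$ for which the supremum with $U=\R^n$ is finite lies in $BV_{\rm loc}$. This gives the usual lower semicontinuity. If $f_k\to f$ in $L^1(\gamma_A)$ and $\liminf_k\sigma_{f_k}(\R^n)<\infty$, then
\begin{equation}\label{lsc}
f\in BV_{\rm loc}\quad\text{and}\quad\sigma_f(U)\le\liminf_{k\to\infty}\sigma_{f_k}(U)\quad\text{for all open }U.
\end{equation}

\subsection{Mehler's formula}

For a measurable $f:\R^n\to[0,1]$ and $0<\theta<\pi/2$, set
$$f_\theta(x)=\int f(x\cos\theta+\zeta\sin\theta)\,d\gamma_A(\zeta)=\int k_\theta(x,x')f(x')\,dx',$$
where $k_\theta(x,x')=w(\zeta)/\sin^n\theta$ with $\zeta=(x'-x\cos\theta)/\sin\theta$. This is the Ornstein--Uhlenbeck semigroup of $\gamma_A$ at time $-\log\cos\theta$. From the formula for $w$ we read off
\begin{gather}
w(x)k_\theta(x,x')=w(x')k_\theta(x',x),\label{sym}\\
\nabla_xk_\theta=-\cos\theta\,\nabla_{x'}k_\theta=\cot\theta\,k_\theta\,A\zeta,\label{grad}\\
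\partial_\theta k_\theta=\big[(\ip{A\zeta}{\zeta}-n)\cot\theta-\ip{A\zeta}{x}\big]k_\theta=\frac{\dv_x\big(w(x)k_\theta\,\zeta\big)}{w(x)}.\notag
\end{gather}
Differentiating under the integral, we find that $f_\theta(x)$ is smooth in $(\theta,x)$, with
\begin{gather}
A^{-1/2}\nabla f_\theta(x)=\cot\theta\int f(x\cos\theta+\zeta\sin\theta)\,\sqrt A\,\zeta\;d\gamma_A(\zeta),\label{bary}\\
w\,\partial_\theta f_\theta=\tan\theta\,\dv(wA^{-1}\nabla f_\theta).\label{heat}
\end{gather}
The same formulas give $|\nabla f_\theta|\le C$ and $|\partial_\theta f_\theta(x)|\le C(1+|x|)$, with $C$ locally bounded in $\theta$.

As $\theta\to\pi/2$, we have $k_\theta(x,\cdot)\to w$ in $L^1(dx')$, so $f_\theta\to\int f\,d\gamma_A$ pointwise. As $\theta\to0$, we have $f_\theta\to f$ in $L^1(\gamma_A)$. This is clear for continuous $f$, and it extends by density because \eqref{sym} makes $f\mapsto f_\theta$ a contraction in $L^1(\gamma_A)$. Finally, since $k_\theta>0$, we have $0<f_\theta<1$ everywhere if $0<\int f\,d\gamma_A<1$.

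\subsection{Approximation of the perimeter}

The next property of the semigroup is classical (compare \cite{Led,AMMP}).

\begin{lemma}\label{approx}
Let $f:\R^n\to[0,1]$ be in $BV_{\rm loc}$, with $\sigma_f(\R^n)<\infty$, and let $F\subset\R^n$ be closed. Then
$$\int|\nabla f_\theta|\,d\gamma_A\le\cos\theta\;\sigma_f(\R^n),\qquad\limsup_{\theta\to0}\int_F|\nabla f_\theta|\,d\gamma_A\le\sigma_f(F).$$
\end{lemma}

\begin{proof}
By \eqref{grad} and integration by parts,
$$\nabla f_\theta(x)=\cos\theta\int k_\theta(x,x')\,dDf(x').$$
A cutoff justifies this, since $k_\theta(x,\cdot)$ is a Schwartz function which, by \eqref{sym}, is at most a constant times $w$. Take norms, integrate over $F$ against $\gamma_A$, and use \eqref{sym} to get
$$\int_F|\nabla f_\theta|\,d\gamma_A\le\cos\theta\int(\chi_F)_\theta\,d\sigma_f .$$
Both claims follow, because $0\le(\chi_F)_\theta\le1$ and $(\chi_F)_\theta\to0$ at every point outside $F$ as $\theta\to0$.
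\end{proof}

\section{The Anisotropic Gaussian Isoperimetric Inequality}\label{S3}

Let $I=\phi'\circ\phi^{-1}$, with $I(0)=I(1)=0$. This function is continuous on $[0,1]$, and $I'=-\phi^{-1}$ on $(0,1)$. The right-hand side of \eqref{iso} equals $\sqrt{2\pi}\,d_{\min}\,I(\gamma_A(E))$.

\begin{proposition}[Half-spaces]\label{half}
Let $\omega\in\Sph^{n-1}$.
\begin{enumerate}
\item The half-space $H=H(\omega,t)$ satisfies
$$\gamma_A(H)=\phi\Big(\frac t{|A^{-1/2}\omega|}\Big),\qquad\sigma_H(\R^n)=\frac{I(\gamma_A(H))}{|A^{-1/2}\omega|}.$$
\item If $g:\R^n\to[0,1]$ is measurable and $r=\int g\,d\gamma_A$, then
$$\int\ip{\sqrt A\,x}{\omega}\,g(x)\,d\gamma_A(x)\le I(r).$$
If $0<r<1$ and equality holds, then $g$ is a.e.\ the indicator of a half-space.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Under $\gamma_A$, the variable $\ip x\omega$ is centered normal with standard deviation $|A^{-1/2}\omega|$. Its distribution function at $t$ is $\gamma_A(H)$, and its density at $t$ is $\int_{\partial H}w\,d\cH^{n-1}$.

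(2) Both sides vanish if $r\in\{0,1\}$. Otherwise let $\ell(x)=\ip{\sqrt A\,x}{\omega}$, $h=\phi^{-1}(r)$ and $G=\{\ell>-h\}$. Since $\ell$ is standard normal, $\gamma_A(G)=r$ and $\int_G\ell\,d\gamma_A=I(r)$. Thus
$$I(r)-\int\ell g\,d\gamma_A=\int(\ell+h)(\chi_G-g)\,d\gamma_A .$$
The last integrand is nonnegative, and it vanishes a.e.\ only if $g=\chi_G$ a.e.
\end{proof}

\subsection{A functional inequality}

\begin{proposition}\label{func}
Let $f:\R^n\to[0,1]$ be in $BV_{\rm loc}$, with $\sigma_f(\R^n)<\infty$ and $r:=\int f\,d\gamma_A\in(0,1)$. Then
\begin{equation}\label{bobkov}
I(r)-\int I(f)\,d\gamma_A\le\frac{\sigma_f(\R^n)}{d_{\min}}.
\end{equation}
If $f=\chi_E$ and equality holds, then $E$ is a half-space up to a null set.
\end{proposition}

\begin{proof}
Apply Proposition \ref{half}(2) to $g(\zeta)=f(x\cos\theta+\zeta\sin\theta)$, whose mean is $f_\theta(x)\in(0,1)$, and maximize over $\omega$. By \eqref{bary}, the result is
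\begin{equation}\label{R}
R_\theta(x):=\tan\theta\,\frac{|A^{-1/2}\nabla f_\theta(x)|}{I(f_\theta(x))}\le1 .
\end{equation}
Moreover, if $R_\theta(x)=1$ for even one pair $(\theta,x)$, then $g$, and hence $f$, is a.e.\ the indicator of a half-space.

The function $h_\theta=\phi^{-1}(f_\theta)$ has gradient $\nabla f_\theta/I(f_\theta)$. By \eqref{R} it grows at most linearly in $x$, locally uniformly in $\theta$. We may therefore differentiate under the integral, insert \eqref{heat} and integrate by parts:
\begin{align*}
\frac d{d\theta}\int I(f_\theta)\,d\gamma_A&=-\int h_\theta\,\partial_\theta f_\theta\,d\gamma_A\\
&=\tan\theta\int\ip{\nabla h_\theta}{A^{-1}\nabla f_\theta}\,d\gamma_A=\int R_\theta\,|A^{-1/2}\nabla f_\theta|\,d\gamma_A .
\end{align*}
Integrate over $(0,\pi/2)$, using the limits of $f_\theta$ at the two ends. By \eqref{R} and Lemma \ref{approx},
\begin{align*}
I(r)-\int I(f)\,d\gamma_A&=\int_0^{\pi/2}\!\!\int R_\theta\,|A^{-1/2}\nabla f_\theta|\,d\gamma_A\,d\theta\\
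&\le\int_0^{\pi/2}\!\!\int|A^{-1/2}\nabla f_\theta|\,d\gamma_A\,d\theta\le\frac{\sigma_f(\R^n)}{d_{\min}}\int_0^{\pi/2}\cos\theta\,d\theta .
\end{align*}
This is \eqref{bobkov}. If $f=\chi_E$ and equality holds, both double integrals equal $I(r)>0$. That is impossible if $R_\theta(x)<1$ for all $(\theta,x)$, so $E$ is a half-space up to a null set.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

If $\gamma_A(E)\in\{0,1\}$, both sides of \eqref{iso} vanish. If $P_{\gamma_A}(E)=\infty$, the inequality is strict. In all other cases \eqref{iso} is \eqref{bobkov} for $f=\chi_E$, so equality is possible only for half-spaces.

By Proposition \ref{half}(1), $H=H(\omega,t)$ gives equality exactly when $|A^{-1/2}\omega|=1/d_{\min}$. Expanding $\omega$ in an orthonormal eigenbasis of $A$ shows that this means $\sqrt A\,\omega=d_{\min}\,\omega$. The formula for $\gamma_A(H)$ then gives $t=\phi^{-1}(\gamma_A(H))/d_{\min}$. \qed

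\section{The Perimeter Inequality under Ehrhard Symmetrization}\label{S4}

\subsection{Ehrhard symmetrization in sheared coordinates}

Fix $u\in\Sph^{n-1}$, write $E^s=E^s_{A,u}$, and put
$$a=\ip{Au}u,\qquad c=\frac{Au-au}{\sqrt a}\in u^\perp .$$
We give the point $x=z+tu$, where $z\in u^\perp$, the coordinates $(z,y)$ with
$$y=\sqrt a\,t+\ip cz .$$
Then $\ip{Ax}x=y^2+\ip{Az}z-\ip cz^2$. Hence $w=\sqrt a\,\rho(z)\,\phi'(y)$ for a probability density $\rho$ on $u^\perp$, and
$$d\gamma_A=d\mu(z)\,d\gamma_1(y),$$
where $d\mu=\rho\,dz$ and $\gamma_1$ is the standard Gaussian measure on $\R$. If $\nabla_z$ denotes the gradient in $z\in u^\perp$ at fixed $y$, the Euclidean gradient is
\begin{equation}\label{chain}
\nabla f=\nabla_zf+(\partial_yf)\,c+\sqrt a\,(\partial_yf)\,u .
\end{equation}

Let $h\in C^1(u^\perp)$ and $G=\{y>-h(z)\}$. The boundary of $G$ is the graph $t=-(h(z)+\ip cz)/\sqrt a$, so the area formula for graphs gives
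\begin{equation}\label{graph}
\sigma_G(C_B)=\int_B\phi'(h)\sqrt{a+|\nabla h+c|^2}\;d\mu .
\end{equation}

For a measurable $f:\R^n\to[0,1]$ define, for a.e.\ $z$,
$$v_f(z)=\int f(z,y)\,d\gamma_1(y),\qquad m_f(z)=\int yf(z,y)\,d\gamma_1(y),\qquad\delta_f=I(v_f)-m_f,$$
and let $S_f=\{y>-\phi^{-1}(v_f(z))\}$. Proposition \ref{half}(2) in dimension one gives $\delta_f\ge0$. The slices of $S_f$ and $S_g$ are nested, so
\begin{equation}\label{contr}
\gamma_A(S_f\,\triangle\,S_g)=\int|v_f-v_g|\,d\mu\le\int|f-g|\,d\gamma_A .
\end{equation}

For $f=\chi_E$ we have $S_f=E^s$, and we write $v_E,\delta_E$ for $v_f,\delta_f$. The slices of $E$ and $E^s$ have the same $\gamma_1$-measure, and $\int y\chi_{E^s}\,d\gamma_1=I(v_E)$. Since $\ip xu=(y-\ip cz)/\sqrt a$, it follows that
$$\big\langle b_{\gamma_A}(E^s\cap C_B)-b_{\gamma_A}(E\cap C_B),u\big\rangle=\frac1{\sqrt a}\int_B\delta_E\,d\mu .$$
As $|Au-au|=\sqrt a\,|c|$, the inequality of Theorem \ref{T2} reads
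\begin{equation}\label{goal}
\sigma_{E^s}(C_B)\le\sigma_E(C_B)+|c|\int_B\delta_E\,d\mu .
\end{equation}

\subsection{An example}

\begin{example}\label{ex}
For $\kappa>0$ let $E_\kappa$ be the half-space $\{y<\kappa\ip cz\}$. Since $\gamma_1$ is even, $E_\kappa^s=\{y>-\kappa\ip cz\}$. Put $M_\kappa=\int\phi'(\kappa\ip cz)\,d\mu\in(0,\infty)$. Formula \eqref{graph}, applied to the complement of $\overline{E_\kappa}$ and to $E^s_\kappa$, gives
$$\sigma_{E_\kappa}(\R^n)=M_\kappa\sqrt{a+(\kappa-1)^2|c|^2},\qquad\sigma_{E^s_\kappa}(\R^n)=M_\kappa\sqrt{a+(\kappa+1)^2|c|^2}.$$
If $c\ne0$, symmetrization therefore strictly increases the perimeter of every $E_\kappa$, in particular that of $E_1=H(u,0)$.

Also $\delta_{E_\kappa}=2\phi'(\kappa\ip cz)$, so the error term in \eqref{goal} with $B=u^\perp$ is $2|c|M_\kappa$. For $c\neq0$, the increase in perimeter divided by this number tends to $1$ as $\kappa\to\infty$. Thus the constant in Theorem \ref{T2} cannot be lowered.
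\end{example}

\subsection{An estimate for smooth functions}

\begin{lemma}\label{smooth}
Let $f:\R^n\to(0,1)$ be $C^1$ with bounded gradient. For each Borel set $B\subset u^\perp$,
$$\sigma_{S_f}(C_B)\le\int_{C_B}\big(|\nabla f|+\sqrt a\,I(f)\big)\,d\gamma_A+|c|\int_B\delta_f\,d\mu .$$
\end{lemma}

\begin{proof}
The function $v=v_f$ is $C^1$, with values in $(0,1)$. Taking $h=\phi^{-1}(v)$ in \eqref{graph}, we get
$$\sigma_{S_f}(C_B)=\int_B\big|\nabla v+I(v)\,c+\sqrt a\,I(v)\,u\big|\,d\mu .$$
For each $z$ we have
$$\nabla v=\int\nabla_zf\,d\gamma_1,\qquad m_f=\int\partial_yf\,d\gamma_1,\qquad I(v)\le p:=\int\big(|\partial_yf|+I(f)\big)\,d\gamma_1 .$$
The second relation is an integration by parts, and the third is \eqref{bobkov} for $f(z,\cdot)$ with $n=1$ and $A=1$. Now $I(v)\,c=m_f\,c+\delta_f\,c$, and $u$ is orthogonal to $\nabla v$ and $c$. Hence
\begin{align*}
&\big|\nabla v+I(v)\,c+\sqrt a\,I(v)\,u\big|-|c|\,\delta_f\le\big|\nabla v+m_f\,c+\sqrt a\,p\,u\big|\\
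&\qquad=\Big|\int\Big(\nabla_zf+(\partial_yf)\,c+\sqrt a\,|\partial_yf|\,u+\sqrt a\,I(f)\,u\Big)\,d\gamma_1\Big|\\
&\qquad\le\int\big(|\nabla f|+\sqrt a\,I(f)\big)\,d\gamma_1 .
\end{align*}
In the last step, the first three terms of the integrand add up to the vector \eqref{chain}, except possibly for the sign of its $u$-component, so their sum has length $|\nabla f|$. Integrating over $B$ against $\mu$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

If $\gamma_A(E)\in\{0,1\}$, then $E^s=E$ up to a null set and there is nothing to prove. Otherwise let $f=\chi_E$, so that Lemma \ref{smooth} applies to every $f_\theta$. Denote the right-hand side of \eqref{goal} by $\nu(B)$. This is a finite Borel measure on $u^\perp$.

As $\theta\to0$ we have $f_\theta\to\chi_E$ in $L^1(\gamma_A)$. By \eqref{contr}, the continuity of $I$ and dominated convergence,
$$\gamma_A(S_{f_\theta}\,\triangle\,E^s)\to0,\qquad\int I(f_\theta)\,d\gamma_A\to0,\qquad\int|\delta_{f_\theta}-\delta_E|\,d\mu\to0 .$$
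Let $\Omega\subset u^\perp$ be open. Lemma \ref{smooth}, and Lemma \ref{approx} with $F=C_{\overline\Omega}$, give
$$\limsup_{\theta\to0}\sigma_{S_{f_\theta}}(C_\Omega)\le\nu(\overline\Omega).$$
By \eqref{lsc}, the case $\Omega=u^\perp$ shows that $E^s$ has locally finite perimeter, and then $\sigma_{E^s}(C_\Omega)\le\nu(\overline\Omega)$ for every open $\Omega$. Taking for $\Omega$ the $\varepsilon$-neighborhood of a compact set $B$ and letting $\varepsilon\to0$, we obtain \eqref{goal} for compact $B$. The finite Borel measure $B\mapsto\sigma_{E^s}(C_B)$ is inner regular, so \eqref{goal} holds for all Borel sets. \qed

\section{Characterization of Ehrhard Symmetrizable Measures}\label{S5}

\subsection{Proof of Theorem \ref{T3}}

The vector $u$ is an eigenvector of $A$ exactly when $c=0$. In that case the error term in Theorem \ref{T2} vanishes, so $P_{\gamma_A}(E^s_{A,u})\le P_{\gamma_A}(E)$ whenever $P_{\gamma_A}(E)<\infty$. The same inequality is trivial when $P_{\gamma_A}(E)=\infty$.

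If $c\ne0$, Example \ref{ex} with $\kappa=1$ shows that $E=H(u,0)$ satisfies
$$P_{\gamma_A}(E^s_{A,u})=\sqrt{1+4|c|^2/a}\;P_{\gamma_A}(E),\qquad 0<P_{\gamma_A}(E)<\infty,$$
so the inequality fails. This proves the first assertion. Consequently $\gamma_A$ is Ehrhard symmetrizable if and only if every unit vector is an eigenvector of $A$, that is, if and only if $A$ is a positive multiple of $I_n$. \qed

\end{document}
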